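\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\DLA}{\mathsf{DLA}}

\begin{document}

\title[Density of DLA in negative curvature]{Diffusion Limited Aggregation Has Positive Density in Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider diffusion limited aggregation, or $\DLA$, on spaces with a spectral gap.
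In hyperbolic space of any dimension, we prove that the final aggregate almost surely fills a fixed
proportion of every large ball around the seed, and that its distance from any given point has an
exponential tail. Positive density was known in dimension two, along a subsequence of radii, by a theorem of Eldan.
The density bound extends to all non-amenable hyperbolic graphs of bounded degree, with the level sets
of the Green function as balls. Without hyperbolicity it still holds after averaging over the radius.
\end{abstract}

\maketitle

\section{Introduction}

Place a particle at a point $o$, and let further particles diffuse in from infinity, one at a time,
each stopping when it first touches those already present. This is the $\DLA$ process of
Witten and Sander \cite{WS}. A first question about the final aggregate $A_\infty$ is whether it
takes up a positive proportion of space.

In Euclidean space the expected answer is no, and the problem is open. Kesten \cite{Kes90} showed that on $\Z^d$
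the ball of radius $r$ contains at least $cr^{d-1}$ particles for arbitrarily large $r$.
Dembo and Junge \cite{DJ} recently showed that a positive proportion of the sites stay vacant.

In the hyperbolic plane the answer is different: Eldan \cite{Eld} proved that $A_\infty$ almost surely has positive
{\em upper} density. His theorem leaves two questions, which to our knowledge have remained open.
The first is what happens in higher dimensions and on graphs, where the conformal invariance used in his proof
is not available. The second, already in the plane, is whether the {\em lower} density is positive.
Most of a hyperbolic ball lies near its boundary, so a set of positive upper density may be
almost empty outside a sparse sequence of thin shells. We address both questions here.

\subsection{Hyperbolic spaces}

For Eldan's model in $\HH^d$, $d \geq 2$, we show that
$$ \liminf_{r \to \infty} \frac{|A_\infty \cap B(o,r)|}{\vol \, B(o,r)} \geq c \quad \textrm{a.s.},
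\qquad \sup_{y \in \HH^d} \Pr [ \dist(y,A_\infty) > L ] \leq C e^{-cL} , $$
with $c,C>0$ depending only on $d$. See Corollary \ref{cor: Hd}.

This is a case of our main result, Theorem \ref{thm: main}, which also covers every non-amenable Gromov hyperbolic graph of
bounded degree, and so every Cayley graph of a non-elementary hyperbolic group.
On a graph we measure density in {\em Green balls}, the sets where the Green function exceeds a given value.
In $\HH^d$ these are the metric balls. On groups of exponential growth they give the shape of internal $\DLA$ \cite{BB}.
We do not prove a density bound for balls of the graph metric.

\subsection{Spectral gap and harmonic measure}

Our starting point is the work of Benjamini and Yadin \cite{BY16} on finite expanders.
They write harmonic measure in terms of escape probabilities by reversing paths, use the spectral gap to compare it
with the uniform measure, and combine this with Kesten's path counting \cite{Kes87} to bound the speed of $\DLA$.
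In \cite{BY17} they obtain such speed bounds on infinite graphs.

The same ingredients bound the density from below. Reversed, the path of an incoming particle is a walk leaving the aggregate
for the last time. So we run one walk $W$ from $o$, and follow its last point $\zeta_t$ in the growing aggregate.
On a suitable clock, the expected time that $\zeta_t$ spends in a region is essentially the number of particles deposited there,
weighted by the Green function. With a spectral gap, this weighted count is a density.

Since $\zeta_t$ moves at most at linear speed, we get positive density on average over the radii, on any non-amenable graph
of bounded degree (Theorem \ref{thm: nonamenable}). On $\Z^d$ this short argument returns Kesten's bound $r^{d-1}$.
The constant potential identity behind it is classical, and a form of it is used for $\DLA$ in \cite{DJ}.

To control every radius we must prevent $\zeta_t$ from jumping over a shell, and for this we read the identity in the
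opposite direction. Particles do not overlap, so $\zeta_t$ spends expected time $O(j)$ in a shell of width $j$.
But a branch that goes around the walk for a distance $j$ has length at least of order $j^{1+\eps}$, and $\zeta_t$ has to wait while it grows.
Geodesics also serve as bottlenecks in \cite{Eld}, and long detours are played against linear passage times in
\cite{BT}. The bound on the waiting time of $\zeta_t$ is what replaces conformal invariance.

\section{Preliminaries and notation}

\subsection{Notation}

The space $M$, with a root $o$, is always one of the following.

\smallskip\noindent{\em A non-amenable graph.}
$M$ is infinite and connected, with degrees at most $D$, and $W$ is simple random walk.
The transition operator $P$ has norm $\lambda<1$ on $\ell^2(M,\deg)$. We put
$$ G(x,z) = g(x,z) = \frac{1}{\deg(z)} \sum_{k \geq 0} P^k(x,z) , \qquad N(a) = B(a,1) , $$
and $\vol$ is counting measure.

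\smallskip\noindent{\em Hyperbolic space.}
$M = \HH^d$ with $d \geq 2$ and curvature $-1$, $W$ is Brownian motion, and $G$ is its Green function. We put
$$ g(x,z) = e^{-(d-1) \dist(x,z)} , \qquad N(a) = B(a,2) , $$
and $\vol$ is Riemannian volume. Since $G(x,z)$ is a multiple of $\int_{\dist(x,z)}^\infty (\sinh s)^{1-d} ds$,
it is comparable to $g(x,z)$ when $\dist(x,z) \geq 2$.

\smallskip
Balls $B(a,r)$ are closed. Positive constants $c,C$ depend only on $M$ and may change from line to line,
and $\asymp$ means equality up to such constants. We use $\bP_x, \bE_x$ for $W$ started at $x$, with the aggregate
held fixed, and $\Pr,\E$ for the aggregate.

In both cases $g$ is symmetric, $g(x,x) \asymp 1$, $\log g$ is Lipschitz in each variable, and
\begin{equation} \label{eqn: g}
g(x,z) \leq C e^{-c \, \dist(x,z)} , \qquad \bP_x [ W \textrm{ hits } N(z) ] \asymp g(x,z) .
\end{equation}
On a graph these follow from $P^k(x,z) \leq \lambda^k \deg(z)$, the superharmonicity of $G(\cdot,z)$, and
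$\bP_x [ W \textrm{ hits } z ] = G(x,z)/G(z,z)$. Define the Green radius and the Green balls by
$$ \rho(z) = \log \frac{g(o,o)}{g(o,z)} , \qquad \Lambda_n = \set{ z \ : \ \rho(z) \leq n } \quad (n \geq 0 \textrm{ real}). $$
The function $\rho$ is non-negative and Lipschitz. In $\HH^d$ we have $\Lambda_n = B(o,\frac{n}{d-1})$.

Let $K$ be a finite set of vertices, or a finite union of balls in $\HH^d$. Its equilibrium measure $e_K$
is characterized by the last exit formula
\begin{equation} \label{eqn: last exit}
\bP_x [ W \textrm{ hits } K , \textrm{ and its last point in } K \textrm{ lies in } U ] = \int_U G(x,z) \, e_K(dz) .
\end{equation}
On a graph, $e_K(z) = \deg(z) \bP_z [ W_k \notin K \textrm{ for all } k \geq 1 ]$ for $z \in K$, and \eqref{eqn: last exit} follows
by summing over the time of the last visit. For Brownian motion see \cite{Chu}; in that case $e_K$ is carried by the boundary of $K$.
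The total mass of $e_K$ is $\capa(K)$, and $e_K / \capa(K)$ is the harmonic measure from infinity.

\begin{dfn}
$\DLA$ on $M$ is the continuous time Markov chain $(A_t)_{t \geq 0}$ on finite sets, with $A_0 = \set{o}$,
in which a particle is added at $z$ at rate $e_{K_t}(dz)$, where $K_t = \bigcup_{a \in A_t} N(a)$.
The final aggregate is $A_\infty = \bigcup_t A_t$.
\end{dfn}

On a graph, the jump chain is $\DLA$ as defined in \cite{BY17}. For $\HH^2$ both the model and the clock are those of \cite{Eld}:
the points of $A_t$ are the centers of unit balls with disjoint interiors.

We write $t(a)$ for the birth time of a particle $a$. The {\em parent} of a particle $z \neq o$ is the oldest particle $a$ with $z \in N(a)$.
A particle has children at rate at most $e_{K_t}(N(a))$, which is bounded by a constant $\kappa$.
On a graph take $\kappa = D^2$. In $\HH^d$ take $\kappa = \capa(N(o))$, since \eqref{eqn: last exit} gives
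$e_{K_t} \leq e_{N(a)}$ on $N(a)$. In particular the chain does not explode.

\subsection{Basic facts about the aggregate}

The two lemmas in this subsection use standard arguments. Define the measures
$$ \nu_t = \int_0^t e_{K_s} \, ds , \qquad \nu = \nu_\infty . $$

\begin{lem} \label{lem: flux}
For any measurable $f : M \to [0,1]$ and $t < \infty$,
$$ \E \exp \Big( \tfrac12 \int f \, d\nu_t - \sum_{a \in A_t} f(a) \Big) \leq 1 . $$
\end{lem}

\begin{proof}
Consider $\exp \big( \int (1-e^{-f}) d\nu_t - \sum_{a \in A_t} f(a) \big)$. Between births it grows at relative rate
$\int (1-e^{-f}) de_{K_t}$, and a birth at $z$ multiplies it by $e^{-f(z)}$. So it is a non-negative local martingale, with initial value at most $1$.
Now use $1-e^{-f} \geq f/2$.
\end{proof}

For path counting we need a graph $V$ and a map $x \mapsto [x]$ from $M$ to $V$.
If $M$ is a graph, let $V=M$ and $[x]=x$. If $M = \HH^d$, let $V$ be a maximal $\frac12$-separated set,
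join points of $V$ at distance at most $3$, and let $[x]$ be a nearest point of $V$. The degrees are then at most some $D=D(d)$.
In both cases distinct particles have distinct images, and a parent and its child have adjacent images.

Give each $v \in V$ an independent Poisson clock of rate $\kappa$, which is started when a particle $a$ with $[a]=v$ is born.
When it rings, $a$ has a child with probability equal to its current birth rate divided by $\kappa$,
and the child is placed according to these rates. This constructs $\DLA$.
The delays $\eta_v$ until the first rings are independent exponentials of rate $\kappa$, and any child of $a$ is born at least
$\eta_{[a]}$ after $a$.

Set $\theta = e^{-5} D^{-3} \kappa^{-1}$. Call $v \in V$ {\em $\ell$-fast} if there is a self-avoiding path $v = v_1, \ldots, v_\ell$ in $V$ with
$\eta_{v_1} + \cdots + \eta_{v_\ell} \leq \theta \ell$. Thus, if $a'$ is a descendant of $a$ at least $\ell$ generations below it, then
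\begin{equation} \label{eqn: slow}
t(a') - t(a) > \theta \ell \qquad \textrm{unless $[a]$ is $\ell$-fast.}
\end{equation}

\begin{lem} \label{lem: fast}
For finite $S \subset V$ let $\Phi(S) = \sum_{\ell \geq 1} e^{\ell} \cdot \# \set{ v \in S : v \textrm{ is $\ell$-fast} }$. Then
$$ \E \Phi(S) \leq |S| \qquad \textrm{and} \qquad \mathrm{Var} \, \Phi(S) \leq |S| . $$
\end{lem}

\begin{proof}
For a fixed path, the sum of the $\ell$ delays is at most $\theta \ell$ with probability at most
$(\kappa \theta \ell)^\ell / \ell! \leq (e \kappa \theta)^\ell$. There are at most $D^\ell$ paths from $v$, so $v$ is $\ell$-fast
with probability at most $e^{-4\ell} D^{-2\ell}$. This gives the bound on the mean.

The events that $v$ and $v'$ are $\ell$-fast are independent unless $v'$ is within $2\ell-2$ steps of $v$, which leaves at most $D^{2\ell}$ choices of $v'$.
So the number of $\ell$-fast vertices in $S$ has variance at most $e^{-4\ell} |S|$. By the triangle inequality,
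the standard deviation of $\Phi(S)$ is at most $\sum_\ell e^{-\ell} |S|^{1/2} \leq |S|^{1/2}$.
\end{proof}

\section{Average density on non-amenable graphs}

In this section $M$ is a non-amenable graph, and constants depend only on $D$ and $\lambda$.
The first bound below is well known. It says that the harmonic measure of $S$ is at most $\frac{D}{1-\lambda}$ times the uniform measure,
and is the analogue for infinite graphs of the main estimate of \cite{BY16}.

\begin{prop} \label{prop: volume}
For finite $S \subset M$ we have $\capa(S) \geq (1-\lambda) |S|$. Consequently,
$$ |\Lambda_n| \leq \frac{D}{1-\lambda} \, e^n . $$
\end{prop}

\begin{proof}
Let $u(x) = \bP_x [ W \textrm{ hits } S ]$ and $f = e_S / \deg$. By \eqref{eqn: last exit}, $u = (I-P)^{-1} f$, which lies in $\ell^2(M,\deg)$.
Since $u=1$ on $S$,
$$ \capa(S) = \langle f,u \rangle = \langle (I-P) u,u \rangle \geq (1-\lambda) \langle u,u \rangle \geq (1-\lambda) |S| . $$
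If $S \subset \Lambda_n$, then \eqref{eqn: last exit} and $G(o,o) \geq 1/D$ give
$$ 1 \geq \sum_z G(o,z) e_S(z) \geq D^{-1} e^{-n} \capa(S) . $$
The second claim follows.
\end{proof}

\begin{thm} \label{thm: nonamenable}
There is $c = c(D,\lambda)>0$ such that for $\DLA$ on any non-amenable graph, almost surely
$$ \liminf_{n \to \infty} \frac1n \sum_{i=1}^n \frac{|A_\infty \cap \Lambda_i|}{|\Lambda_i|} \geq c
\qquad \textrm{and} \qquad
\liminf_{n \to \infty} \frac1n \sum_{k=0}^{n-1} \bP_o [ W_k \in A_\infty ] \geq c . $$
In particular, $A_\infty$ has upper density at least $c$ in Green balls.
\end{thm}

\begin{proof}
Let $f = e^{-\rho}$. Since $o \in K_s$, \eqref{eqn: last exit} gives $\int G(o,z) e_{K_s}(dz) = 1$ for all $s$. Hence
$\int f d\nu_t = t / G(o,o) \geq (1-\lambda) t$. By Lemma \ref{lem: flux}, Markov's inequality and Borel--Cantelli,
almost surely for all large integers $t$,
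\begin{equation} \label{eqn: potential}
\sum_{a \in A_t} e^{-\rho(a)} \geq \tfrac14 (1-\lambda) t .
\end{equation}
By Lemma \ref{lem: fast}, $o$ is $\ell$-fast for only finitely many $\ell$. So by \eqref{eqn: slow}, for all large $t$,
$$ A_t \subset B(o,t/\theta) \subset \Lambda_{Ct} . $$
Take $t = \lfloor c' n \rfloor$ with $c'$ small, so that $A_t \subset \Lambda_n$.
If $i$ is the least positive integer with $a \in \Lambda_i$, then $e^{-\rho(a)} \leq e^{1-i}$. Thus, by \eqref{eqn: potential} and Proposition \ref{prop: volume},
$$ c n \leq \sum_{i=1}^n e^{1-i} |A_\infty \cap \Lambda_i| \leq C \sum_{i=1}^n \frac{|A_\infty \cap \Lambda_i|}{|\Lambda_i|} . $$

For the second claim, \eqref{eqn: potential} gives $\sum_{k \geq 0} \bP_o [ W_k \in A_t ] \geq c t$. By Cauchy--Schwarz,
$\bP_o [ W_k \in A_t ] \leq \lambda^k ( D |A_t| )^{1/2} \leq C \lambda^k e^{Ct}$.
If $c'$ is small enough, the sum of the terms with $k \geq n$ tends to $0$.
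\end{proof}

\section{Few large vacancies in hyperbolic spaces}

From now on $M$ is either $\HH^d$ or a non-amenable graph that is Gromov hyperbolic.

\subsection{The walk conditioned on its direction}

For each point $\xi$ of the Gromov boundary choose, measurably, a geodesic ray $\gamma = \gamma_\xi$ from $o$ to $\xi$.
All constants below are uniform in $\xi$. Progress along $\gamma$ is measured by the Gromov product
$$ b(z) = \lim_{s \to \infty} \tfrac12 \big( \dist(o,z) + s - \dist(z,\gamma(s)) \big) . $$
This function is non-negative and $1$-Lipschitz, and $b(\gamma(s)) = s$.

We use two standard consequences of hyperbolicity. There are an integer $R \geq 1$ and a constant $C_1$ such that
if $s$ is an integer, $b(p) \leq s-R$ and $b(q) \geq s+R$, then:
\begin{itemize}
\item[(H1)] Every geodesic from $p$ to $q$ passes within distance $R$ of $\gamma(s)$.
\item[(H2)] Every sequence $p = x_0, \ldots, x_m = q$ with steps of length at most $2$ has a point within distance $C_1 \log (2m)$ of $\gamma(s)$.
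\end{itemize}
For (H1), approximate $o,p,q,\gamma(s)$ and a far point of $\gamma$ by a tree. Then (H2) follows from
\cite[Proposition III.H.1.6]{BH}: in a $\delta$-hyperbolic space, a path of length $l$ passes within $\delta |\log_2 l| + 1$ of each point of a geodesic with the same endpoints.

We also use two facts from potential theory.
\begin{itemize}
\item[(A1)] If $y$ is within distance $R$ of a geodesic from $x$ to $z$, then $g(x,z) \asymp g(x,y) g(y,z)$.
\item[(A2)] The limit $\psi(z) = \lim_{s \to \infty} g(z,\gamma(s)) / g(o,\gamma(s))$ exists and is positive and harmonic.
Let $\bP^\xi_x$ be the law of the Doob transform of $W$ by $\psi$. Then $\bP_o = \int \bP^\xi_o \, \sigma(d\xi)$, where
$\sigma$ is the law of the limit point of $W$ started at $o$.
\end{itemize}
For graphs these are Ancona's inequality and his identification of the Martin boundary; see \cite{Anc} and \cite[Sections 24 and 27]{Woe}.
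In $\HH^d$, (A1) is the triangle inequality, $\psi$ is the Poisson kernel, and $\sigma$ is the uniform measure on directions.

Note that $\psi(o)=1$ and that $\log \psi$ is Lipschitz. For a stopping time $T$,
\begin{equation} \label{eqn: Doob}
\bP^\xi_x [ T < \infty ] = \bE_x \big[ \psi(W_T) / \psi(x) \ ; \ T < \infty \big] .
\end{equation}
So by \eqref{eqn: g},
\begin{equation} \label{eqn: g xi}
\bP^\xi_x [ W \textrm{ hits } N(z) ] \asymp g^\xi(x,z) , \qquad \textrm{where } \ g^\xi(x,z) := g(x,z) \frac{\psi(z)}{\psi(x)} .
\end{equation}

Suppose that $b(q) \geq b(p) + 2R+1$, and let $s = \lceil b(p) \rceil + R$. Applying (H1) and (A1) to the pairs $p,q$ and $o,q$ gives
$g(p,q)/g(o,q) \asymp g(p,\gamma(s)) / g(o,\gamma(s))$. The right side does not depend on $q$, and we may send $q$ to infinity along $\gamma$. Therefore
\begin{equation} \label{eqn: ratio}
\psi(p) \asymp \frac{g(p,q)}{g(o,q)} \quad \textrm{and} \quad g^\xi(p,q) \asymp g^\xi(o,q)
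\qquad \textrm{if } b(q) \geq b(p) + 2R+1 .
\end{equation}
Taking $p = \gamma(s)$ and $q = \gamma(s+2R+1)$ shows that $g^\xi(o,\gamma(s)) \asymp 1$ for every $s \geq 0$. By the Lipschitz bounds, for all $z$ and $s$,
\begin{equation} \label{eqn: near ray}
g^\xi(o,z) \geq c \, e^{-C \dist(z,\gamma(s))} .
\end{equation}

The first lemma says that a set which often comes close to $\gamma$ is likely to be hit.

\begin{lem} \label{lem: hit}
There are $\eps_0,c>0$ such that the following holds for all large $j$. Let $I$ be a set of at least $j/4$ non-negative integers,
and for $s \in I$ let $a_s$ be a point within distance $\eps_0 \log j$ of $\gamma(s)$. Then
$$ \bP^\xi_o \Big[ W \textrm{ hits } \bigcup_{s \in I} N(a_s) \Big] \geq c . $$
\end{lem}

\begin{proof}
Let $w_s = 1/g^\xi(o,a_s)$. By \eqref{eqn: near ray} we may fix $\eps_0$ so that $w_s \leq j^{1/2}$ for large $j$.
Choose a finite $I' \subset I$ with $|I'| \geq j^{1/2}$, whose elements differ by at least $j^{1/4}$. For $s<u$ in $I'$,
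$$ \dist(a_s,a_u) \geq b(a_u) - b(a_s) \geq \tfrac12 j^{1/4} \geq 2R+1 . $$
Set $Z = \sum_{u \in I'} w_u \mathbf{1}_{\{ W \textrm{ hits } N(a_u) \}}$. By \eqref{eqn: g xi} we have $\bE^\xi_o Z \geq c |I'|$, and for $s \in I'$ and $x \in N(a_s)$,
$$ \bE^\xi_x Z \leq C \sum_{u \in I'} w_u \, g^\xi(a_s,a_u) . $$
The term $u=s$ is at most $C j^{1/2} \leq C |I'|$. Each term with $u>s$ is at most $C$, by \eqref{eqn: ratio}.
For $u<s$, the symmetry of $g$ together with \eqref{eqn: ratio} and \eqref{eqn: g} gives
$$ w_u \, g^\xi(a_s,a_u) = w_u \frac{g(a_s,a_u)^2}{g^\xi(a_u,a_s)} \leq C w_u w_s \, e^{-c j^{1/4}} \leq C . $$
Hence $\bE^\xi_x Z \leq C |I'|$. Let $T$ be the hitting time of $\bigcup_{s \in I'} N(a_s)$. The strong Markov property gives
$c |I'| \leq \bE^\xi_o Z \leq C |I'| \cdot \bP^\xi_o [ T < \infty ]$.
\end{proof}

The second lemma locates the last exit from a set that has not advanced past $\gamma(r)$.

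\begin{lem} \label{lem: exit}
Let $r \geq 0$ be an integer, $y = \gamma(r)$ and $j \geq 1$. Let $K \subset \set{ b \leq r+R+2 }$ be compact and let $x \in K \cap B(y,4j)$.
With $\bP^\xi_x$-probability at least $\frac12$, the last point of $W$ in $K$ lies in $B(y,Cj)$.
\end{lem}

\begin{proof}
Let $z \in K$ and $q = \gamma(r+3R+3)$. Applying \eqref{eqn: ratio} to $p=z$ and to $p=y$,
$$ \frac{\psi(z)}{\psi(y)} \asymp \frac{g(z,q)}{g(y,q)} \leq C e^{-c \, \dist(z,y)} . $$
By \eqref{eqn: Doob}, the probability that $W$ ever enters $\set{ \psi \leq \psi(x)/2 }$ is at most $\frac12$.
If it does not, then its last point $z$ in $K$ has $\psi(z) \geq \psi(x)/2 \geq e^{-Cj} \psi(y)$. Comparing the two bounds, $\dist(z,y) \leq Cj$.
\end{proof}

For $n \geq 0$ let $y_n(\xi) = \gamma_\xi(r)$, where $r$ is the least integer with $\gamma_\xi(r) \notin \Lambda_n$.
Thus $n < \rho(y_n(\xi)) \leq n+C$.

\begin{lem} \label{lem: shadow}
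For any $x \in M$, $n \geq 0$ and $L \geq 1$,
$$ \sigma \set{ \xi \ : \ \dist(y_n(\xi),x) \leq L } \leq e^{CL-n} . $$
\end{lem}

\begin{proof}
For $\xi$ in this set, \eqref{eqn: g xi} and \eqref{eqn: near ray} give $\bP^\xi_o [ W \textrm{ hits } N(x) ] \geq e^{-CL}$.
If the set is not empty, then $\rho(x) \geq n - CL$, so $\bP_o [ W \textrm{ hits } N(x) ] \leq e^{CL-n}$ by \eqref{eqn: g}. Now use (A2).
\end{proof}

\subsection{The cost of a detour}

Let $\zeta_t$ be the last point of $W$ in $K_t$. Since $\rho$ is Lipschitz, we may fix $C_2$ such that for $y = y_n(\xi)$ and $j \geq 1$,
we have $|\rho - n| \leq C_2 j$ both on $B(y,4j)$ and on the ball $B(y,Cj)$ of Lemma \ref{lem: exit}. Define the waiting time
$$ U_{n,j}(\xi) = \int_0^\infty \bP^\xi_o \big[ \, | \rho(\zeta_t) - n | \leq C_2 j \, \big] \, dt . $$
The event here does not depend on $\xi$. So (A2) and the last exit formula \eqref{eqn: last exit} give
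\begin{equation} \label{eqn: budget}
\int U_{n,j}(\xi) \, \sigma(d\xi) = \int_{ \{ |\rho - n| \leq C_2 j \} } G(o,z) \, \nu(dz) .
\end{equation}

Set $\eps = \min \{ \frac12 , \frac{\eps_0}{2 C_1} \}$ and $\ell_j = \lceil j^{1+\eps} / 4 \rceil$.
Given $L$, a {\em scale} is a power of $2$ that is at least $e^{L/(2C_1)}$.
The next statement holds for each realization of the process.

\begin{prop} \label{prop: detour}
There are $L_0,c>0$ with the following property. If $L \geq L_0$ and $\dist(y_n(\xi),A_\infty) > L$,
then there is a scale $j$ for which at least one of the following holds:
\begin{itemize}
\item[(a)] $U_{n,j}(\xi) \geq c j^{1+\eps}$;
\item[(b)] $B(y_n(\xi),4j)$ contains an $\ell_j$-fast point of $V$.
\end{itemize}
\end{prop}

\begin{proof}
Write $y = y_n(\xi) = \gamma(r)$. Since $o \in A_\infty$, we have $r > L$. Let $J$ be the smallest scale, and
let $j_*$ be the smallest scale with $2j_* > r$. By the choice of $L_0$, we may assume that $r$ and $J$ are as large as needed.

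Let $\tau \leq \infty$ be the first time a particle is born in $\set{ b \geq r+R }$.
For $t<\tau$ we have $K_t \subset \set{ b \leq r+R+2 }$. By Lemma \ref{lem: exit} and the strong Markov property,
\begin{equation} \label{eqn: wait}
U_{n,j}(\xi) \geq \frac12 \int_0^\tau \bP^\xi_o [ W \textrm{ hits } K_t \cap B(y,4j) ] \, dt .
\end{equation}
For $j = j_*$ the integrand is $1$, because $o \in B(y,2j_*)$. So (a) holds if $\tau = \infty$.

Assume that $\tau<\infty$, and let $o = x_0, x_1, \ldots, x_k$ be the line of descent of the particle born at time $\tau$.
For $0 \leq s \leq r+R$ let $\iota(s)$ be the first index $i$ with $b(x_i) \geq s$. Then $b(x_{\iota(s)}) \leq s+2$.
For integers $R+2 \leq s \leq r$ put
$$ m_s = \iota(s+R) - \iota(s-R-2) . $$
By (H2), the line contains a particle $a_s$, of index at most $\iota(s+R)$, with
\begin{equation} \label{eqn: close}
\dist(a_s,\gamma(s)) \leq C_1 \log (2 m_s) .
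\end{equation}
There is no particle within distance $L$ of $\gamma(r)$, so $m_r \geq \frac12 e^{L/C_1} \geq J^{1+\eps}$.

Call a scale $j < j_*$ {\em short} if $\iota(r-j) - \iota(r-2j) \leq j^{1+\eps}$.
From now on let $j$ be the smallest short scale, or $j = j_*$ if there is none. Put $i_0 = \iota(r-j)$ in the first case and $i_0=0$ in the second.
We claim that
\begin{equation} \label{eqn: long}
k - i_0 \geq \ell_j .
\end{equation}
Indeed, if $j=J$ then $k - i_0 \geq m_r \geq j^{1+\eps}$. If $j>J$ then $j/2$ is a scale below $j_*$ that is not short, so
$$ k - i_0 \geq \iota(r-j/2) - \iota(r-j) > (j/2)^{1+\eps} \geq j^{1+\eps}/4 . $$

Next we find a particle $a \in B(y,3j)$ on the line, of index at most $i_0$, such that
\begin{equation} \label{eqn: anchor}
\bP^\xi_o [ W \textrm{ hits } K_t \cap B(y,4j) ] \geq c \qquad \textrm{for all } t \geq t(a) .
\end{equation}
If $j = j_*$, take $a=o$. If $j$ is short, consider the integers $s$ with
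$$ r-2j+R+2 \leq s \leq r-j-R . $$
There are at least $j/2$ of them. Each step of the line is counted in at most $2R+2$ of the $m_s$, so
the sum of $m_s$ over these $s$ is at most $(2R+2) j^{1+\eps}$. Hence there is a set $I$ of at least $j/4$ of them with $m_s \leq 8(R+1) j^\eps$.
By \eqref{eqn: close} and the choice of $\eps$, for $s \in I$ we have $\dist(a_s,\gamma(s)) \leq \eps_0 \log j$.
These particles lie in $B(y,3j)$ and have index at most $i_0$. Let $a$ be the youngest of them.
For $t \geq t(a)$, the set $K_t \cap B(y,4j)$ contains $N(a_s)$ for all $s \in I$. So \eqref{eqn: anchor} follows from Lemma \ref{lem: hit}.

Finally, suppose that (b) fails for this $j$. Then $[a]$ is not $\ell_j$-fast, and \eqref{eqn: slow} and \eqref{eqn: long} give
$\tau - t(a) > \theta \ell_j$. With \eqref{eqn: wait} and \eqref{eqn: anchor} this proves (a).
\end{proof}

\subsection{Positive lower density}

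For $n,L \geq 0$ let
$$ v_n(L) = \sigma \set{ \xi \ : \ \dist(y_n(\xi), A_\infty) > L } . $$
This is the proportion of directions that leave $\Lambda_n$ far from the aggregate.

\begin{thm} \label{thm: main}
Let $M$ be $\HH^d$ with $d \geq 2$, or a non-amenable Gromov hyperbolic graph of bounded degree.
There are constants $c,C>0$, depending only on $M$, such that almost surely
$$ \liminf_{n \to \infty} \frac{|A_\infty \cap \Lambda_n|}{\vol (\Lambda_n)} \geq c . $$
Moreover, for all $L \geq 0$,
$$ \sup_n \E v_n(L) \leq C e^{-cL} \qquad \textrm{and} \qquad \limsup_{n \to \infty} v_n(L) \leq C e^{-cL} \quad \textrm{a.s.} $$
\end{thm}

\begin{proof}
Each of $\vol(\Lambda_n)$, $|A_\infty \cap \Lambda_n|$ and $|V \cap \Lambda_n|$ is at most $Ce^n$.
On a graph this is Proposition \ref{prop: volume}. In $\HH^d$ it holds because $\Lambda_n = B(o,\frac{n}{d-1})$ and the sets $A_\infty$ and $V$ are $\frac12$-separated.
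For integers $i \geq 1$ define
$$ Y_i = e^{-i} \big( \nu(\Lambda_i) + \Phi(V \cap \Lambda_i) \big) . $$
Lemma \ref{lem: flux} with $f = \mathbf{1}_{\Lambda_i}$ and $t \to \infty$ gives $\E \exp ( \frac12 \nu(\Lambda_i) ) \leq \exp (Ce^i)$.
Lemma \ref{lem: fast} bounds the mean and variance of $\Phi(V \cap \Lambda_i)$ by $Ce^i$.
By the inequalities of Jensen, Markov and Chebyshev, there is $C_3$ with $\E Y_i \leq C_3$ and $\Pr [ Y_i > C_3 ] \leq C e^{-i}$.
So almost surely all the $Y_i$ are finite, and only finitely many exceed $C_3$.

Consider the averages
$$ \bar Y_{n,j} = \frac1j \sum_{i \geq 1 \, : \, |i-n| \leq C_2 j + 1} Y_i . $$
A fixed $Y_i$ appears here only if $C_2 j \geq n-i-1$, so its contribution tends to $0$ as $n \to \infty$, uniformly in $j$. Therefore
\begin{equation} \label{eqn: Y}
\sup_{n \geq 0, \, j \geq 1} \E \bar Y_{n,j} \leq C \qquad \textrm{and} \qquad \limsup_{n \to \infty} \, \sup_{j \geq 1} \bar Y_{n,j} \leq C \quad \textrm{a.s.}
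\end{equation}

Let $L \geq L_0$ and fix a scale $j$. We bound the measure of the directions satisfying each alternative of Proposition \ref{prop: detour}.

We have $G(o,z) \leq C e^{-\rho(z)}$ for $\nu$-almost every $z$, since in $\HH^d$ the measure $\nu$ is carried by $\set{ z : \dist(o,z) \geq 2 }$.
Splitting the right side of \eqref{eqn: budget} into unit intervals of $\rho$ gives $\int U_{n,j} \, d\sigma \leq C j \bar Y_{n,j}$.
By Markov's inequality, the directions satisfying (a) have measure at most $C j^{-\eps} \bar Y_{n,j}$.

The fast point in (b) lies in $\Lambda_i$ for $i = \lceil n + C_2 j \rceil$. This set contains at most $e^{i-\ell_j} Y_i$ points that are $\ell_j$-fast.
By Lemma \ref{lem: shadow}, each of them accounts for a set of directions of measure at most $e^{Cj-n}$.
As $\ell_j \geq j^{1+\eps}/4$, the directions satisfying (b) have measure at most
$$ e^{Cj - \ell_j} Y_i \leq j e^{Cj - \ell_j} \bar Y_{n,j} \leq C j^{-\eps} \bar Y_{n,j} . $$

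Summing over the scales $j$,
$$ v_n(L) \leq C \sum_j j^{-\eps} \bar Y_{n,j} , \qquad \textrm{where} \quad \sum_j j^{-\eps} \leq C e^{-\eps L/(2C_1)} . $$
With \eqref{eqn: Y} this proves both bounds on $v_n(L)$ for $L \geq L_0$. For smaller $L$ they hold after enlarging $C$.

Now fix a constant $L \geq 1$ such that almost surely $v_n(L) \leq \frac12$ for all large $n$.
For such $n$, at least half of the directions have a particle within distance $L$ of $y_n(\xi)$. These particles lie in $\Lambda_{n+CL}$,
and by Lemma \ref{lem: shadow} each accounts for measure at most $e^{CL-n}$. Hence
$$ |A_\infty \cap \Lambda_{n+CL}| \geq \tfrac12 e^{n-CL} \geq c \, \vol (\Lambda_{n+CL}) $$
for all large real $n$.
\end{proof}

\section{An application to Eldan's model}

In $\HH^d$ all directions are equivalent, so the average over directions becomes a bound at each point.

\begin{cor} \label{cor: Hd}
For every $d \geq 2$ there are $c,C>0$ such that $\DLA$ in $\HH^d$ satisfies
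$$ \liminf_{r \to \infty} \frac{|A_\infty \cap B(o,r)|}{\vol \, B(o,r)} \geq c \qquad \textrm{a.s.} $$
For all $y \in \HH^d$ and $L \geq 0$,
$$ \Pr [ A_\infty \cap B(y,L) = \emptyset ] \leq C e^{-cL} . $$
Also, for all $L \geq 0$,
$$ \limsup_{r \to \infty} \frac{ \vol \set{ y \in B(o,r) \ : \ \dist(y,A_\infty) > L } }{\vol \, B(o,r)} \leq C e^{-cL} \qquad \textrm{a.s.} $$
\end{cor}

\begin{proof}
The first claim is that of Theorem \ref{thm: main}, since $B(o,r) = \Lambda_{(d-1)r}$.
For real $r \geq 0$ and $n = (d-1)r$, the point $y_n(\xi)$ is within distance $1$ of $\gamma_\xi(r)$.
So for $L \geq 1$, the proportion of the sphere of radius $r$ that is farther than $L$ from $A_\infty$ is at most $v_n(L-1)$.
The law of $A_\infty$ is invariant under rotations about $o$, so taking expectations gives the second claim.
Integrating over the radius gives the third.
\end{proof}

Our arguments bound the density but do not show that it converges. They also weight directions by harmonic measure,
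which on a graph may be far from the uniform measure on a metric sphere.

\begin{ques}
In $\HH^d$, does $|A_\infty \cap B(o,r)| / \vol \, B(o,r)$ converge almost surely to a constant?
\end{ques}

\begin{ques}
On a non-amenable Cayley graph, is $\inf_y \Pr [ \dist(y,A_\infty) \leq L ]$ positive for some $L$?
\end{ques}

\end{document}
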